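\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\vspace{0.1in}\noindent{\sc Proof of #1.}}{\hfill\qed}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Revenue versus Inference in Rank-Based Auctions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auctioneer who wants to improve her auction must learn, from the bids it attracts, what other auctions would earn. Chawla, Hartline, and Nekipelov (2014) showed that rank-based auctions make this possible at little cost. By giving up an $\eps$ fraction of the optimal rank-based revenue, she can estimate the revenue of every multi-unit auction from $N$ bids with error proportional to $1/(\eps\sqrt N)$. Their analysis rests on a limit theorem for the uniform error of the empirical bid function. This paper gives a short proof that needs only the mean and variance of a single order statistic. The proof treats all-pay and first-price auctions together, holds for every $N$, and gives the stated constants. A separate elementary argument proves their sharper first-price bound, whose original derivation leaves an additive term.
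\end{abstract}

\section{Introduction}
\label{s:intro}

Bids record how agents respond to one particular auction. To tell whether another auction would earn more, the auctioneer has to undo this response, and her ability to do so depends on the auction she ran. \citet{CHN14}, henceforth CHN, turned this dependence into a design problem. Their main theorem says that a small perturbation of the optimal rank-based auction keeps nearly all of its revenue and produces bids from which every other rank-based auction can be evaluated at rate $\sqrt N$.

Suppose first that we only wanted the gap between two quantiles of the bid distribution, say its interquartile range. We would subtract one sample bid from another, and the error analysis would be a textbook calculation. Our proof reduces the general problem to this one. The revenue of a multi-unit auction is an integral of gaps in the expected payment, and the error of an integral is at most the integral of the errors. The empirical bids never have to be accurate at all quantiles simultaneously.

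\paragraph{Model}

We keep the model and the estimator of CHN. Agents have independent, identically distributed values in $[0,1]$ and bid in Bayes-Nash equilibrium of a position auction that ranks them by bid. The analyst knows the position weights and sees $N$ independent bids. Error is measured by its root mean square, which CHN call the mean squared error. We do not assume that values have a density or that $N$ is large.

\paragraph{Results and organization}

\begin{itemize}
\item In Section~\ref{s:prelim} we bound the error of the empirical bid function at one fixed quantile. This three-line calculation is all the probability that the main theorem requires.

\item In Section~\ref{s:inf} we prove the all-pay error bound of CHN (their Theorem~4.3) and their revenue versus inference tradeoff for both payment formats (their Theorem~4.7). The tradeoff mixes in an auction whose feasibility CHN take for granted. We make this hypothesis explicit and give the bound that results in an arbitrary position environment.

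\item CHN also state a sharper first-price bound (their Theorem~4.6). The tradeoff does not need it, and their lemmas give it only up to an additive term. In Section~\ref{s:fp} we prove it as stated.
\end{itemize}

\paragraph{Related Work}

The estimator, the unimodality of the function $Z_k$ below, and the perturbed auction are all due to CHN. Their proof integrates by parts, separately for each payment format, and bounds the result by the largest error of the empirical bid function. That error is controlled by Donsker's theorem and a Taylor expansion of the bid distribution, so the argument is asymptotic. It also falls short of the stated constant, since it needs the squared supremum norm of a Brownian bridge to have mean at most $1/2$, and this mean is $\pi^2/12$. We remove the uniform estimate, the limit theorem, the expansion, and the separate treatment of the two formats.

\citet{CHN16} describe the original analysis as simple but weak. They improve its dependence on $1/\eps$ to a logarithmic one, for mean absolute error, using limit theory for weighted quantile processes that goes back to \citet{CR78}. \citet{CHNS17} develop this further with an estimator that truncates the extreme bids. We do not reprove those refinements. \citet{AF21} give an asymptotic theory, based on bid spacings, for counterfactuals in first-price auctions.

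Our tools are classical. The estimator is an $L$-statistic \citep[Chapter~8]{Ser80}, and we analyze it with level sets, Minkowski's inequality, and the moments of uniform order statistics \citep{DN03}. Lemma~\ref{l:max}, used only from Section~\ref{s:fp} on, is a consequence of the one-sided inequality of \citet{Mas90} in the unrestricted form of \citet{Ree24}. We give it a direct proof, which combines the squared queueing recursion of \citet{Kin62} with time reversal of a random walk \citep[Chapter~XII]{Fel71}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Auction Theory}

There are $n\ge2$ agents, with values drawn independently from a continuous distribution $F$ on $[0,1]$. We index an agent by her quantile $q$, which is uniform on $[0,1]$. Her value is $v(q)=\inf\{z\ge 0:F(z)\ge q\}$.

\paragraph{Rank-based auctions}

A rank-based auction has weights $1\ge w_1\ge\dots\ge w_n\ge w_{n+1}=0$ and serves the $j$th highest bidder with probability $w_j$. It is \emph{feasible} in a position environment if each partial sum of its weights is at most the corresponding partial sum of the environment's weights. Its \emph{marginal weights} are $w_j'=w_j-w_{j+1}$. We assume $w_1>w_n$, since otherwise bids have no effect on the allocation.

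The equilibrium is unique and symmetric, and it orders bids by value \citep{CH13}. An agent with quantile $q$ is therefore served with probability $x(q)=\sum_{j=1}^n w_j'\,x_j(q)$, where $x_j(q)$ is the probability that fewer than $j$ of her rivals have a higher quantile. Here $x_n=1$, and for $j<n$ we have $x_j(0)=0$ and
\begin{equation}
\label{eq:slope}
x_j'(q)=(n-1)\tbinom{n-2}{j-1}\,q^{n-1-j}(1-q)^{j-1}.
\end{equation}

\paragraph{Payments and revenue}

By the payment identity of \citet{Mye81}, the expected payment at quantile $q$ is
\begin{equation}
\label{eq:pay}
p(q)=\int_0^q v(u)\,x'(u)\,du.
\end{equation}
Averaging over $q$ shows that the per-agent revenue is $\sum_k w_k'P_k$, where
\[
P_k=\int_0^1(1-q)\,v(q)\,x_k'(q)\,dq\ \ge\ 0
\]
is the per-agent revenue of the auction in which the $k$ highest bids win. As $P_n=0$, only the \emph{multi-unit revenues} with $1\le k<n$ have to be estimated.

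\paragraph{Payment formats}

Let $b(q)$ be the equilibrium bid and $c(q)\le1$ the probability that this bid is charged, so that $p=c\,b$. The all-pay format has $c=1$ and the first-price format has $c=x$. Define
\[
L=\sup_q\frac{x'(q)}{c(q)}.
\]
Our bounds are void when $L$ is infinite, so assume that it is finite. In the first-price format this makes $\log x$ Lipschitz, and hence $x(0)>0$. Differentiating \eqref{eq:pay} gives, almost everywhere, $b'=v\,x'$ for all-pay and $b'=(v-b)\,x'/x$ for first-price. Since $0\le b\le v\le1$, in both formats $b$ is nondecreasing and $L$-Lipschitz, with $b(0)=0$.

\subsection{Statistical Model}

The observed bids are $b(U_1),\dots,b(U_N)$ for independent uniform quantiles $U_1,\dots,U_N$. Let $U_{(1)}\le\dots\le U_{(N)}$ be these quantiles in sorted order, and put $U_{(0)}=0$. For $q\in[0,1]$ define
\[
\hat q=U_{(\lceil qN\rceil)},\qquad \hat b(q)=b(\hat q),\qquad \hat p(q)=c(q)\,\hat b(q).
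\]
The analyst knows $\hat b$ and $\hat p$, because $\hat b(0)=0$ and otherwise $\hat b(q)$ is the $\lceil qN\rceil$th smallest observed bid. We write $\|X\|=\E[X^2]^{1/2}$.

\begin{lemma}
\label{l:point}
For every $N\ge1$ and every fixed $q$, $\ \|\hat b(q)-b(q)\|\le L/\sqrt{2N}$.
\end{lemma}

\begin{proof}
There is no error at $q=0$. Otherwise let $i=\lceil qN\rceil$. The variable $U_{(i)}$ has mean $\frac{i}{N+1}$, which is within $\frac1{N+1}$ of $q$, and variance $\frac{i(N+1-i)}{(N+1)^2(N+2)}\le\frac1{4N}$. So $\E[(\hat q-q)^2]\le\frac1{(N+1)^2}+\frac1{4N}\le\frac1{2N}$, and $b$ is $L$-Lipschitz.
\end{proof}

\section{Inference in rank-based auctions}
\label{s:inf}

\subsection{Inference from either payment format}

Fix $k<n$. Since $p'=v\,x'$, we have
\[
P_k=\int_0^1 Z_k(q)\,p'(q)\,dq,
\qquad\text{where}\qquad
Z_k(q)=\frac{(1-q)\,x_k'(q)}{x'(q)}.
\]
The function $Z_k$ is known to the analyst. Let $Z_k^*$ be its supremum on $(0,1)$; as with $L$, we may assume that it is finite. We cut the integral along the level sets of $Z_k$.

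\begin{lemma}
\label{l:gaps}
For $0<t<Z_k^*$, the set $\{q\in(0,1):Z_k(q)>t\}$ is an interval $(\ell_t,r_t)$, and
\begin{equation}
\label{eq:gaps}
P_k=\int_0^{Z_k^*}\big(p(r_t)-p(\ell_t)\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
In the increasing variable $\theta=q/(1-q)$, equation~\eqref{eq:slope} gives $1/Z_k=(1+\theta)\sum_{j<n}\alpha_j\theta^{k-j}$ with constants $\alpha_j\ge0$. Every integer power of $\theta>0$ is convex, so $1/Z_k$ is convex in $\theta$ and its sublevel sets are intervals. For \eqref{eq:gaps}, write $Z_k(q)=\int_0^{Z_k^*}\ind\{Z_k(q)>t\}\,dt$ and exchange the order of integration.
\end{proof}

The estimator replaces $p$ by $\hat p$ in this formula:\footnote{This is the estimator of CHN. Substituting $t=Z_k(q)$ on the two monotone branches of $Z_k$ turns it into $Z_k(1)\hat p(1)-\int_0^1Z_k'(q)\hat p(q)\,dq$. They omit the first term, which vanishes unless $w_1=\dots=w_{k+1}$. Our proofs do not use this form.}
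\[
\hat P_k=\int_0^{Z_k^*}\big(\hat p(r_t)-\hat p(\ell_t)\big)\,dt.
\]

\begin{theorem}
\label{t:error}
For every rank-based auction, either payment format, every $k<n$, and every $N\ge1$,
\[
\|\hat P_k-P_k\|\le\sqrt{\frac2N}\ \sup_q\left\{\frac{x'(q)}{c(q)}\right\}\ \sup_q\left\{\frac{(1-q)\,x_k'(q)}{x'(q)}\right\}.
\]
\end{theorem}

\begin{proof}
The endpoints $\ell_t$ and $r_t$ do not depend on the sample. By Minkowski's integral inequality, Lemma~\ref{l:point}, and $c\le1$,
\begin{align}
\|\hat P_k-P_k\|
&\le\int_0^{Z_k^*}\Big(\|\hat p(r_t)-p(r_t)\|+\|\hat p(\ell_t)-p(\ell_t)\|\Big)\,dt\notag\\
&\le\frac{L}{\sqrt{2N}}\int_0^{Z_k^*}\big(c(r_t)+c(\ell_t)\big)\,dt
\ \le\ \sqrt{\frac2N}\,L\,Z_k^*.\label{eq:mink}
\end{align}
\end{proof}

With $c=1$ this is Theorem~4.3 of CHN.

\subsection{The tradeoff between revenue and inference}

To keep every $Z_k^*$ small, it is enough to give every position some marginal weight. For $0<\gamma\le1$, call the auction with weights $\gamma(n+1-j)/n$ the \emph{$\gamma$-staircase}. All its marginal weights equal $\gamma/n$.

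\begin{theorem}
\label{t:main}
Suppose that the $\gamma$-staircase is feasible. For every $\eps\in(0,1]$ there is a feasible rank-based auction that earns at least a $1-\eps$ fraction of the optimal rank-based revenue and whose bids satisfy, for every $k<n$ and $N\ge1$,
\begin{align*}
\text{all-pay:}\qquad&\|\hat P_k-P_k\|\le\sqrt{\frac2N}\ \frac{n}{\gamma\eps}\ \sup_q\,\{x'(q)\},\\
\text{first-price:}\qquad&\|\hat P_k-P_k\|\le\sqrt{\frac2N}\ \frac{n}{\gamma\eps}\ \sup_q\left\{\frac{x'(q)}{x(q)}\right\}.
\end{align*}
\end{theorem}

\begin{proof}
Take $1-\eps$ times the optimal weights plus $\eps$ times the staircase weights. The feasibility constraints are linear, so this auction is feasible. Revenue is linear in the weights and nonnegative, so at most an $\eps$ fraction of it is lost. Finally $x'\ge w_k'x_k'\ge(\gamma\eps/n)\,x_k'$, so $Z_k^*\le n/(\gamma\eps)$. Apply Theorem~\ref{t:error}.
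\end{proof}

CHN mix in the staircase with $\gamma=1$, and this case of Theorem~\ref{t:main} is their Theorem~4.7. They do not discuss environments in which that staircase is infeasible. If the top weight of the environment is $\omega>0$, then $\gamma=2\omega/(n+1)$ is always allowed, because the weights of this staircase sum to $\omega$.

\section{A sharper bound for first-price auctions}
\label{s:fp}

The proof of the main theorem is complete. We turn to Theorem~4.6 of CHN, which says that in the first-price format $Z_k^*$ can be replaced by
\[
M=\sup_q\,\{x(q)Z_k(q)\}.
\]
Their lemmas yield $M+\frac12$; the additive constant in their Lemma~4.5 is not carried into the theorem. Inequality~\eqref{eq:mink} already yields $M+\frac k{2n}$. Indeed, $\int(x(r_t)-x(\ell_t))\,dt=\int Z_kx'\,dq=k/n$, while $\int x(\ell_t)\,dt\le M$ because every $\ell_t$ is at most the maximizer of $Z_k$ on $[0,1]$.

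To remove the additive term we do use a uniform estimate. Let $\hat G$ be the empirical distribution function of $U_1,\dots,U_N$, and define
\[
D^+=\sup_{u\in[0,1]}\big(\hat G(u)-u\big),\qquad D^-=\sup_{u\in[0,1]}\big(u-\hat G(u)\big).
\]
Since $\hat G(\hat q)\ge q$, and $\hat G(u)<q$ for $0\le u<\hat q$, we have
\begin{equation}
\label{eq:shift}
-D^+\le\hat q-q\le D^-\qquad\text{for all }q.
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}
\label{l:max}
For every $N\ge1$, $\ \|D^++D^-\|\le\sqrt{2/N}$.
\end{lemma}

The idea is to split the value function into steps. For a single step, sampling error only multiplies the allocation level at which payments begin by a factor close to one.

\begin{theorem}
\label{t:fp}
In the first-price format, $|\hat P_k-P_k|\le LM\,(D^++D^-)$ for every sample. Consequently, for every $k<n$ and $N\ge1$,
\[
\|\hat P_k-P_k\|\le\sqrt{\frac2N}\ \sup_q\left\{\frac{x'(q)}{x(q)}\right\}\ \sup_q\left\{\frac{(1-q)\,x(q)\,x_k'(q)}{x'(q)}\right\}.
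\]
\end{theorem}

\begin{proof}
We may assume that $L$ and $M$ are finite, so that $x(0)>0$ and $Z_k^*$ is finite. Put $a_z=x(F(z))>0$ and $\rho(q)=x(q)/x(\hat q)$. Substituting $v(u)=\int_0^1\ind\{u>F(z)\}\,dz$ into \eqref{eq:pay} gives
\[
p(q)=\int_0^1\big(x(q)-a_z\big)^+dz,
\qquad
\hat p(q)=\rho(q)\,p(\hat q)=\int_0^1\big(x(q)-\rho(q)\,a_z\big)^+dz.
\]
Hence $\hat p(q)-p(q)=\int_0^1e_z(q)\,dz$, where $e_z(q)$ is the signed integral
\[
e_z(q)=\int_{\rho(q)a_z}^{a_z}\ind\{s<x(q)\}\,ds.
\]
As $\log x$ is increasing and $L$-Lipschitz, \eqref{eq:shift} places $\rho(q)a_z$ between $a_z^-=a_z\exp(-LD^-)$ and $a_z^+=a_z\exp(LD^+)$. So for every $q\le r_t$,
\[
-\int_{a_z}^{a_z^+}\ind\{s<x(r_t)\}\,ds\ \le\ e_z(q)\ \le\ \int_{a_z^-}^{a_z}\ind\{s<x(r_t)\}\,ds.
\]
On $(\ell_t,r_t)$ we have $t\,x\le Z_k\,x\le M$, and by continuity $t\,x(r_t)\le M$. Thus $s<x(r_t)$ implies $t<M/s$, and
\[
\int_0^{Z_k^*}\big|e_z(r_t)-e_z(\ell_t)\big|\,dt
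\ \le\ \int_{a_z^-}^{a_z^+}\!\int_0^{Z_k^*}\ind\{s<x(r_t)\}\,dt\,ds
\ \le\ \int_{a_z^-}^{a_z^+}\frac Ms\,ds
\ =\ LM\,(D^++D^-).
\]
Integrating over $z\in[0,1]$ and using \eqref{eq:gaps} proves the first claim. Lemma~\ref{l:max} gives the second.
\end{proof}

\section{Discussion and Conclusions}

\begin{itemize}
\item The tradeoff theorem rests on two facts about rank-based auctions: the bid function is Lipschitz, and the level sets of $Z_k$ are intervals. The payment format enters only through the factor $c$.

\item Lemma~\ref{l:max} also extends Theorem~\ref{t:main}, with the same constants, to the largest error $\max_k|\hat P_k-P_k|$. In both formats $|\hat P_k-P_k|\le LZ_k^*(D^++D^-)$ for all $k$ at once. For first-price auctions this follows from Theorem~\ref{t:fp} and $M\le Z_k^*$. For all-pay auctions, \eqref{eq:shift} gives $-LD^+\le\hat p-p\le LD^-$, so each gap in \eqref{eq:gaps} is estimated to within $L(D^++D^-)$.

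\item CHN also compare rank-based auctions with the optimal auction and study estimation of the whole revenue curve. Those results are independent of the tradeoff theorem, and we have not revisited them.
\end{itemize}

\appendix

\section{Proofs}

\begin{proofof}{Lemma~\ref{l:max}}
Fix $m\ge1$ and let $S_j=\hat G(j/m)-j/m$ for $0\le j\le m$, so that $S_0=S_m=0$ almost surely. The increments $X_j=S_j-S_{j-1}$ are the centered sample frequencies of $m$ equally likely cells. They are exchangeable, and $\E[X_j^2]\le1/(mN)$. Let $A_j$ and $B_j$ be the maximum and minimum of $S_0,\dots,S_j$, and put
\[
\Phi_j=(A_j-S_j)^2+(B_j-S_j)^2-S_j^2.
\]
We have $|A_j-S_j|\le|A_{j-1}-S_j|$ and $|B_j-S_j|\le|B_{j-1}-S_j|$. Expanding the squares with $S_j=S_{j-1}+X_j$ therefore gives
\[
\Phi_j\le\Phi_{j-1}+X_j^2-2X_j\,(A_{j-1}+B_{j-1}-S_{j-1}).
\]
Reverse the order of $X_1,\dots,X_{j-1}$. This preserves the joint distribution, fixes $X_j$ and $S_{j-1}$, and sends $(A_{j-1},B_{j-1})$ to $(S_{j-1}-B_{j-1},\,S_{j-1}-A_{j-1})$. The last term above changes sign, so its mean is zero. Summing over $j$,
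\[
\E[A_m^2+B_m^2]=\E[\Phi_m]\le1/N.
\]
Since $\hat G$ is nondecreasing, $A_m$ and $-B_m$ are within $1/m$ of $D^+$ and $D^-$ respectively. Letting $m\to\infty$, we obtain $\E[(D^++D^-)^2]\le2\,\E[(D^+)^2+(D^-)^2]\le2/N$.
\end{proofof}

\end{document}
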